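\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\onehead}[1]{\section*{\normalsize #1}}
\newcommand{\twohead}[1]{\subsection*{\normalsize\it #1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\title{\normalsize A SUMMABLE EFFECTIVE POTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An effective potential defined with a quadratic probe has a real loop expansion, but a real series need not determine the function it represents. This one does. In four-dimensional scalar theories with a smooth cutoff, in infinite volume and at zero or finite temperature, it is Borel summable at weak coupling to the exact potential. The classical potential may have many components, any degree, false vacua, or a spontaneously broken reflection symmetry.
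\end{abstract}

\onehead{INTRODUCTION}

The effective potential goes back to Goldstone, Salam, and Weinberg and to Jona-Lasinio.$^1$ Coleman and E.~Weinberg$^2$ made its loop expansion a standard tool, and Dolan and Jackiw and S.~Weinberg$^3$ applied that expansion to hot matter. Where the classical potential is concave, however, the expansion is complex, although the exact potential is real.$^4$

Cahill$^5$ removed this defect by coupling the external current to a quadratic polynomial, a device related to the methods of composite operators.$^6$ For the double well he computed the resulting \emph{more effective potential} to one loop and found it real.

Reality term by term is not enough. The ground-state energy of the quantum-mechanical double well has a real series whose Borel sum is complex and ambiguous, because of instantons.$^7$ One would like to know that the loop expansion has an unambiguous sum, and that this sum is the exact potential.

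Eckmann, Feldman, Magnen, Rivasseau, and S\'en\'eor$^8$ proved the Borel summability of $\phi^4$ theory with a convex potential in two and three dimensions and, with a cutoff, in four. For nonconvex potentials in two dimensions, Glimm, Jaffe, and Spencer$^9$ and Slade$^{10}$ obtained asymptotic expansions. The closest earlier work is that of Serone, Spada, and Villadoro.$^{11}$ They argued that in two and three dimensions the expansion about an absolute minimum of a polynomial potential should be Borel summable, because Derrick's theorem$^{12}$ forbids real saddle points. Their argument, a change of variables in the infinite-volume path integral, is formal. I know of no published proof for a broken phase.

This paper proves such a statement for the more effective potential in four dimensions and at finite as well as zero temperature. An ultraviolet cutoff is retained, as triviality$^{13}$ suggests it must be. The idea that Derrick's theorem is responsible belongs to the authors just cited, and complex scaling is familiar from quantum mechanics.$^{14}$ Here the two are combined into a pointwise inequality for a complex action density, which is strong enough to control a cluster expansion even when $\re\hbar<0$.

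\onehead{THE MORE EFFECTIVE POTENTIAL}

Let $\phi$ be a real field with $N$ components in a periodic box of volume $L^3$ and euclidean duration $\beta=\hbar/T$. The loop expansion is in powers of $\hbar$ at fixed $\beta$. Finitely many currents $j$ multiply real polynomial probes $P(\phi)$ and alter the classical potential to $V_j=V+jP$. We regulate the theory with the kinetic operator
\begin{equation}
K(p)=p^2(1+p^2/\Lambda^2)^n,\qquad p^2=\omega^2+k^2 .
\end{equation}
The Helmholtz potential in the box is defined by
\begin{equation}
e^{-\beta L^3A_L/\hbar}=
\frac{\int D\phi\,\exp\big[-\hbar^{-1}\int(\frac12\phi K\phi+V_j(\phi))\,d^4x\big]}
{\int D\phi\,\exp\big[-\hbar^{-1}\int\frac12\phi(K+M^2)\phi\,d^4x\big]},
\end{equation}
in which $M>0$ is a reference mass. The right side is the gaussian mean of a bounded function. Let $A$ be the limit of $A_L$ as $L\to\infty$. Zero temperature means the subsequent limit $\beta\to\infty$. The more effective potential is
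\begin{equation}
V_P=A-jP_c,\qquad P_c=\partial A/\partial j .
\end{equation}

We shall work near a real current $j_0$ at which the following conditions hold.
\begin{itemize}
\item[(a)] $V_{j_0}$ is a polynomial of degree $d\ge4$ whose part of degree $d$ is positive for $\phi\ne0$. The probes have degree at most $d$.
\item[(b)] Its matrix of second derivatives is bounded below: $V_{j_0}''\ge-\mu^2$.
\item[(c)] Either it has one absolute minimum $v$ (a \emph{single well}), or $V$ and $P$ are even and it has exactly two, $\pm v$ (a \emph{double well}). In both cases $V_{j_0}''(v)>0$. Other local minima are allowed.
\item[(d)] The cutoff satisfies $n\ge2d+10$ and $\Lambda^2>2(n+1)\mu^2$.
\end{itemize}
For one field, (b) follows from (a). Let $v_j$ be the stationary point of $V_j$ near $v$. For a single well the classical field $\phi_c$ is the derivative of $A$ with respect to an added linear current. For a double well with $N=1$ we take $v>0$ and define $\phi_c^2=\lim\langle\bar\phi^2\rangle$, where $\bar\phi$ is the average of $\phi$ over the box.

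Call a function $F(j,\hbar)$ \emph{summable} if, for $j$ in a complex neighborhood of $j_0$, it extends analytically to a sector $0<|\hbar|<\hbar_0$, $|\arg\hbar|<\pi/2+\gamma_0$, with $\gamma_0>0$, and there obeys
\begin{equation}
\Big|F(j,\hbar)-\sum_{l<m}F_l(j)\hbar^l\Big|\le C^{m+1}m!\,|\hbar|^m
\qquad(m=0,1,2,\dots). \label{summable}
\end{equation}
By Watson's theorem,$^{15}$ the series ${\cal B}(t)=\sum F_l\,t^l/l!$ then converges near $t=0$ and continues analytically along the positive axis, and for small $\hbar>0$
\begin{equation}
F=\hbar^{-1}\int_0^\infty e^{-t/\hbar}\,{\cal B}(t)\,dt. \label{borel}
\end{equation}
In particular a summable function is determined by its series.

\medskip\noindent
{\bf Theorem.} \emph{Assume {\rm(a)--(d)} and fix $\beta_0>0$. For $\beta_0\le\beta\le\infty$, $j$ near $j_0$, and small $\hbar$, the infinite-volume quantities $A$, $P_c$, $\phi_c$, and $V_P$ defined above exist and are summable, with constants independent of $\beta$. Their series are the loop expansions about $v_j$, which are real for real $j$. The potential $V_P$ is also summable as a function of $P_c$, or of $\phi_c$, if the classical map $j\mapsto P(v_j)$, or $j\mapsto v_j$, has an invertible jacobian at $j_0$.}

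\medskip
The next four sections contain the proof. The letters $C$ and $c$ denote positive constants that do not depend on $L$, $\beta$, $\hbar$, or the order of any expansion.

\onehead{A COMPLEX DILATION}

At first let $j=j_0$, and put $z=1/\hbar=|z|e^{i\gamma}$ and $W=V_j-V_j(v)$. Then
\begin{equation}
A_L=V_j(v)+\frac{\hbar}{2\beta L^3}\sum_p\ln\det\frac{K+V_j''(v)}{K+M^2}
-\frac{\hbar\ln Z}{\beta L^3},
\qquad
Z=\frac{\int D\phi\,e^{-zS}}{\int D\phi\,e^{-zS_2}}, \label{AL}
\end{equation}
where $S=\int(\frac12\phi K\phi+W)$ and $S_2$ is its quadratic part at $v$. We must continue $\ln Z$ past $|\gamma|=\pi/2$, where these integrals diverge.

Take a box of side $e^wL$ with $w$ real, rescale it to side $L$, and substitute
\begin{equation}
\phi=\psi+e^{nw}\chi,\qquad \chi=-\partial^2\psi/\Lambda^2,
\end{equation}
in which $\partial^2$ is the four-dimensional laplacian. The jacobian cancels in $Z$. The kinetic operator becomes
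\begin{equation}
K_w=e^{3w}p_w^2\,(1+p_w^2/\Lambda^2)^n(1+e^{nw}p^2/\Lambda^2)^2
=\sum_{1\le|\alpha|\le r}c_\alpha(w)\,p^{2\alpha},
\end{equation}
where $p_w^2=\omega^2+e^{-2w}k^2$, $r=n+3$, and $\alpha$ is a multi-index. So the action has the density
\begin{equation}
\cL_w=\tfrac12\sum_\alpha c_\alpha(w)|\partial^\alpha\psi|^2+e^{3w}W(\psi+e^{nw}\chi),
\end{equation}
which makes sense for complex $w$ and real $\psi$.

Let a dot denote $\partial/\partial w$ at $w=0$. The factor $e^{nw}$ was chosen so that
\begin{equation}
\dot K=(p^2+2\omega^2)(1+p^2/\Lambda^2)^{n+2}
+2n\,p^2(\omega^2/\Lambda^2)(1+p^2/\Lambda^2)^{n+1}.
\end{equation}
Hence $\dot c_\alpha\ge c_\alpha(0)>0$ for every $\alpha$. In the rest of this section write $\phi=\psi+\chi$ and
\begin{equation}
\cK=\tfrac12\sum_\alpha c_\alpha(0)|\partial^\alpha\psi|^2,\qquad
\cE=\cK+W(\phi)+W(\psi),\qquad
\cD=\Lambda^{-2}\partial^2[W(\psi)].
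\end{equation}
The terms with $|\alpha|\le2$ give $2\cK\ge|\partial\psi|^2+\Lambda^2|\chi|^2$. The total derivative $\cD$ may be added freely to the density. Condition (b) implies that
\begin{align*}
\cD&\ge-W'(\psi)\cdot\chi-\mu^2\Lambda^{-2}|\partial\psi|^2,\\
W(\phi)&\ge W(\psi)+W'(\psi)\cdot\chi-\tfrac12\mu^2|\chi|^2,\\
W'(\phi)\cdot\chi&\ge W'(\psi)\cdot\chi-\mu^2|\chi|^2 .
\end{align*}
Thus both $W(\phi)-W(\psi)+\cD$ and $W'(\phi)\cdot\chi+\cD$ are at least $-2\mu^2\cK/\Lambda^2$. Since $\cL_0=\cK+W(\phi)$ and $\dot\cL\ge\cK+3W(\phi)+nW'(\phi)\cdot\chi$, we find
\begin{equation}
\cL_0+\tfrac12\cD\ge\tfrac12\cE,\qquad
\dot\cL+(n+1)\cD\ge c_*\cE, \label{derrick}
\end{equation}
where $c_*=1-2(n+1)\mu^2/\Lambda^2$ is positive by (d). The second inequality is a pointwise form of Derrick's theorem for the regulated theory.

Let $\mathrm{dist}(\psi)$ be the distance from $\psi$ to the nearest absolute minimum. By (a) and (c), $W(\psi)$ lies between two positive multiples of $\mathrm{dist}(\psi)^2+\mathrm{dist}(\psi)^d$. Also $|\chi|^2+|\chi|^d\le C\cE$, because one of $|\phi|$ and $|\psi|$ is at least $|\chi|/2$. Hence $|\cL_w|\le C\cE$ for $|w|\le1$, and Cauchy's inequality gives $|\cL_w-\cL_0-w\dot\cL|\le C|w|^2\cE$. For $w=-i\theta$ and $0\le\gamma\le\pi/2$ it follows that
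\begin{align}
&\re\,(e^{i\gamma}\cL_w)+\big[\tfrac12\cos\gamma+(n+1)\theta\sin\gamma\big]\cD\nonumber\\
&\qquad\ge\big(\tfrac12\cos\gamma+c_*\theta\sin\gamma-C\theta^2\big)\cE\ge\tfrac12c_*\theta\,\cE,
\end{align}
once $\theta>0$ is fixed small enough. Such a bound survives a small change of $\gamma$. The case $w=i\theta$ is the complex conjugate, and for $|\gamma|<\pi/4$ the first of eqs.~(\ref{derrick}) suffices. We therefore have a lower bound $c\,\cE$ in the three regions
\begin{equation}
R_0:\ |\gamma|<\frac\pi4,\ |w|<2\theta;\qquad
R_\pm:\ -\gamma_1<\pm\gamma<\frac\pi2+\gamma_1,\ w=\mp i\theta,
\end{equation}
for some $\gamma_1>0$.

For complex $j$ near $j_0$ we first move $v_j$ back to $v$. For a single well we replace $\phi$ by $\phi+v_j-v$, and for a double well by $\phi+(v_j-v)(v\cdot\phi)/|v|^2$. We also subtract $V_j(v_j)$. For real $j$ these substitutions are real and do not change $Z$. The new potential vanishes to second order at the old minima, so the density changes by at most $C|j-j_0|\cE$, and the lower bound persists.

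We thus obtain a family of densities $\cL=e^{i\gamma}\cL_w+(\mathrm{const})\,\cD$, with bounded coefficients, for which
\begin{equation}
\re\cL\ge c\,\Big(\mathrm{dist}(\psi)^2+\sum_{1\le|\alpha|\le r}|\partial^\alpha\psi|^2\Big) \label{coercive}
\end{equation}
at every point. Each $\cL$ is a quadratic form in the derivatives of $\psi$ plus a polynomial of degree at most $d$ in $\psi$ and its first two derivatives. It vanishes to second order at the absolute minima, and for a double well it is even.

For complex parameters we define $Z$ as the limit of the ratio in (\ref{AL}), with both integrals taken over an increasing sequence of finite-dimensional spaces of real fields $\psi$. These spaces are to exhaust a dense subset of the Sobolev space $H^r$ and to contain the constants and the finitely many functions $h$ of eq.~(\ref{shift}) below. We shall see that the ratios converge boundedly, so that $Z$ is analytic in the parameters. For real parameters the limit is the original functional integral, since the gaussian measures of the subspaces converge weakly in $H^5$, where $e^{-z(S-S_2)}$ is bounded and continuous.

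\onehead{THE CLUSTER EXPANSION}

Put $g=|z|^{-1/2}$, so that the weight is $\exp(-g^{-2}\int\cL)$. All estimates will be uniform over the family of densities. We treat the double well. For a single well one omits all signs, sets $h=v$, and reads $Z$ for $Z/2$.

\twohead{Blocks}

Let $L$ be a multiple of a large length $\ell$, to be chosen later. Divide the box into equal blocks $\Delta$ of spatial side $\ell$ and of duration between $\ell$ and $2\ell$, or of duration $\beta$ if $\beta<\ell$. From now on $C$ and $c$ may depend on $\ell$. Regard the fields as periodic functions on $\mathbb R^4$, and let $\Delta^+$ be $\Delta$ dilated by $3/2$ about its center. Let $1/u(x)$ be the number of the boxes $\Delta^+$ that contain $x$. Then
\begin{equation}
\int\cL=\sum_\Delta S_\Delta(\psi),\qquad S_\Delta(\psi)=\int_{\Delta^+}u\,\cL .
\end{equation}

Let $q_\Delta(\eta)$ be the quadratic part of $S_\Delta(v+\eta)$. By (\ref{coercive}), $|\eta|^2=2\re q_\Delta(\eta)$ defines a Hilbert norm equivalent to that of $H^r(\Delta^+)$.

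We shall label each block \emph{good} or \emph{bad} and give it a sign $\tau_\Delta$, subject to the rule that good blocks that touch have the same sign. Let $b_\Delta$ be translates of a smooth function equal to 1 on $\Delta^+$ and supported inside the doubled block. To each labeling we assign the background field
\begin{equation}
h=v\prod_{\mathrm{good},\ \tau_\Delta=-}(1-b_\Delta)
-v\prod_{\mathrm{good},\ \tau_\Delta=+}(1-b_\Delta). \label{shift}
\end{equation}
It is odd in the signs. On $\Delta^+$ it depends only on the labels of $\Delta$ and of the blocks that touch $\Delta$, and it equals $\tau_\Delta v$ there if $\Delta$ is good. The expansion about such backgrounds is adapted from ref.~9.

We also need a weaker norm. Let $\|\eta\|^2$ be the squared $H^5(\Delta^+)$ norm plus the squares of the finitely many functionals $\int_{\Delta^+}u\,\partial^\alpha h_i\,\partial^\alpha\eta_{i'}$, for all possible $h$, all components $i,i'$, and $1\le|\alpha|\le r$. This norm bounds $\eta$ and its first two derivatives pointwise. In four dimensions the $k$th singular value of the embedding of $H^r$ in $H^5$ is $O(k^{-(r-5)/4})$, and finitely many functionals do not change this rate. So by (d) there is a basis $e_k$, orthonormal for $|\cdot|$, with
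\begin{equation}
\|e_k\|\le Ck^{-a-3/2},\qquad a=(d+1)/2. \label{basis}
\end{equation}
We denote the coordinates of $\eta$ in this basis by $\xi_{\Delta k}$.

\twohead{Small and Large Fields}

Choose a function $\vartheta(t)$ with values in $[0,1]$, equal to 1 for $t\le1$ and to 0 for $t\ge4$, with $|\vartheta^{(m)}|\le C^m m!^2$. In each block let $\vartheta_\pm=\vartheta(\|\psi\mp v\|^2/\varepsilon^2)$. Give a good block the weight $\vartheta_{\tau_\Delta}$ and a bad block of either sign the weight $\frac12(1-\vartheta_+-\vartheta_-)$. The four weights sum to 1. (For a single well the weights are $\vartheta_+$ and $1-\vartheta_+$.) For small $\varepsilon$ they enforce the rule on signs, because the enlarged boxes of touching blocks overlap.

For each labeling we substitute $\psi=h+g\eta$ and find
\begin{equation}
Z=\sum_{\rm labelings}\Big\langle\prod_\Delta G_\Delta\Big\rangle,\qquad
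G_\Delta=(\mathrm{weight})\,e^{-U},\qquad
U=g^{-2}S_\Delta(h+g\eta)-q_\Delta(\eta). \label{ZG}
\end{equation}
The brackets denote the normalized mean with the complex gaussian weight $\exp(-\sum q_\Delta)$.

For a good block, $G_\Delta$ is the function
\begin{equation}
G^\rho=\vartheta(\|\eta\|^2/\rho^2)\,e^{-U},\qquad
U=\sum_{k=3}^dg^{k-2}U_k(\tau_\Delta\eta),
\end{equation}
with $\rho=\varepsilon/g$. Here $U_k$ is a form of degree $k$, bounded in the norm $\|\cdot\|$. It will be useful to let $\rho\ge1$ be independent of $g$, and to let $g$ be complex with $|g|\le\varepsilon/\rho$. We fix $\varepsilon$ so small that $|U|\le|\eta|^2/4$ on the support of $G^\rho$.

For a bad block let $y$ be the distance in $H^r(\Delta^+)$ from $\psi$ to the nearer of the constants $\pm v$. Eq.~(\ref{coercive}) and Poincar\'e's inequality give $\re S_\Delta\ge cy^2$. On the support of the weight $y\ge c\varepsilon$, while always $g|\eta|\le C(y+1)$. Hence for some fixed $0<\delta\le1/16$,
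\begin{equation}
|e^{-U}|\le\exp\big[(\tfrac12-4\delta)|\eta|^2-4\delta/g^2\big]. \label{bad}
\end{equation}

We measure a block function by
\begin{equation}
\|G\|_*=\sup_{m\ge0}\ \sup_\eta\ \frac{\|G^{(m)}(\eta)\|}{b^m\,m!^a}\;e^{-(1/2-\delta)|\eta|^2},
\end{equation}
where $G^{(m)}$ is the $m$th derivative, normed as a multilinear form with respect to $\|\cdot\|$, and $b$ is a large constant. Then for $1\le\rho\le\rho'\le\varepsilon/|g|$,
\begin{equation}
\|G^\rho-1\|_*\le\frac C\rho,\qquad
\|G^{\rho'}-G^\rho\|_*\le Ce^{-c\rho^2},\qquad
\|G_{\rm bad}\|_*\le Ce^{-c/g^2}, \label{three}
\end{equation}
the last for $g>0$.

To see this, note that the part of $U$ that is quadratic in the high derivatives of $\eta$ cancels. So on a complex unit ball about $\eta$ the gradient of $U$ in the norm $\|\cdot\|$ is at most $R=C(1+|\eta|)^{d-1}$ for a good block and $R=C(g^{-1}+|\eta|)^{d-1}$ for a bad one. Cauchy's inequality on a polydisc of radius $1/(mR)$ bounds the $m$th derivative of $e^{-U}$ by $e\,(mR)^m|e^{-U}|$. Now $(mR)^m\le C^{m+1}m!^ae^{\delta|\eta|^2}$, with an extra factor $e^{\delta/g^2}$ for a bad block. The $m$th derivatives of the weights are at most $C^mm!^2$. Leibniz's rule therefore bounds $\|G\|_*$ with a factor $e^{-2\delta|\eta|^2}$ to spare. With (\ref{bad}) this gives the third estimate. It gives the second because $G^{\rho'}-G^\rho$ vanishes for $\|\eta\|\le\rho$. For the first, write $G^\rho-1=(\vartheta-1)-\vartheta\int_0^1Ue^{-tU}dt$. The first term vanishes for $\|\eta\|\le\rho$, and the second carries a factor $g$.

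\twohead{Complex Gaussian Integrals}

Write $\sum q_\Delta=\frac12\eta\cdot Q\eta$ and give the real fields the scalar product $\re Q$. Then $Q=1+iQ_1$ with $Q_1$ real, symmetric, and bounded, and the map $\eta\mapsto(\xi_{\Delta k})$ is an isometry. Any $m$ of the coordinates therefore have the covariance $\Gamma=JQ^{-1}J^T$, with $J$ a real contraction. For such a covariance,
\begin{equation}
|\langle f\rangle|\le C^m\sup_{\xi\in\mathbb R^m}|f(\xi)|\,e^{-(1-\delta)|\xi|^2/2}. \label{gauss}
\end{equation}
For let $\Pi$ project onto the range of $J^T$, whose dimension is at most $m$. For complex $x$ in that range, $\re(x^*Q^{-1}x)=|Q^{-1}x|^2$, which is at least $|\Pi Q^{-1}x|^2$ and at least $|x|^2/\|Q\|^2$. Thus $Q'=(\Pi Q^{-1}\Pi)^{-1}$ obeys $\re Q'\ge1$ and $\|Q'\|\le\|Q\|^2$. By comparing Fourier transforms we find
\[
\langle f\rangle=\det(Q'/2\pi)^{1/2}\int f(Jy)\,e^{-y\cdot Q'y/2}\,dy,
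\]
and (\ref{gauss}) follows from $|Jy|\le|y|$.

The same bound holds if the entries $\Gamma_{\Delta k,\Delta'k'}$ are multiplied by a positive semidefinite matrix $s_{\Delta\Delta'}$ with unit diagonal. Indeed $s$ is the Gram matrix of unit vectors. Tensoring the rows of $J$ with these vectors gives a map $J_s$, and the new covariance is $J_s(Q\otimes1)^{-1}J_s^T$. The matrix $1-J_sJ_s^T$ is the entrywise product of $s$ and $1-JJ^T$, so $J_s$ is a contraction by Schur's theorem.

If $t$ is the distance between $\Delta$ and $\Delta'$, counted in steps between touching blocks, then
\begin{equation}
|\Gamma_{\Delta k,\Delta'k'}|\le Ce^{-\kappa\ell t}, \label{decay}
\end{equation}
with $\kappa>0$ \emph{independent of $\ell$}. This is the estimate of Combes and Thomas.$^{16}$ If $\varphi$ is the distance from $\Delta'^+$, smoothed on the unit scale, then conjugation by $e^{\kappa\varphi}$ changes the differential operator $Q$ by a form of norm $O(\kappa)$ on $H^r$. For small $\kappa$ it remains coercive and has a bounded inverse, which gives (\ref{decay}). The covariance is a sum over periodic images and so converges as $L\to\infty$.

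Eq.~(\ref{gauss}) costs a constant for each coordinate, so we must expand in the coordinates as well as in the blocks. For a finite set $I$ of indices, define $G_I$ by setting the coordinates outside $I$ to zero in $G$ and then, for each $k\in I$ in turn, subtracting the value at $\xi_k=0$. Then $G=\sum_IG_I$. Suppose that
\begin{equation}
G(0)=1\ \hbox{ and }\ \|G-1\|_*\le\nu\ \hbox{ (good)},\qquad \|G\|_*\le\nu\ \hbox{ (bad)}. \label{small}
\end{equation}
A good block with empty $I$ contributes the factor 1. Call all other blocks \emph{active}. Each subtraction is the integral of a derivative along $e_k$, and it drops out if we differentiate with respect to $\xi_k$. Since $(m+|I|)!\le2^{m+|I|}m!\,|I|!$ and $\prod_{k\in I}k\ge|I|!$, eq.~(\ref{basis}) shows that in an active block every partial derivative of order $m$ obeys
\begin{equation}
|\partial^mG_I|\le\nu\,C^mm!^a\,e^{(1/2-\delta)|\xi_I|^2}\prod_{k\in I}Ck^{-3/2}(1+|\xi_k|). \label{GI}
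\end{equation}

Because $\prod_k(1+Ck^{-3/2})$ is finite for every $C$, eqs.~(\ref{gauss}) and (\ref{GI}) make the expansion of (\ref{ZG}) in the sets $I_\Delta$ converge absolutely. The convergence is uniform in the finite-dimensional spaces that define $Z$. Their covariances tend to $\Gamma$, since $Q$ is bounded and coercive. Each term then converges: this is clear by Fourier transformation for smooth functions of compact support, and (\ref{gauss}) lets us approximate $\prod G_{I_\Delta}$ by such functions. Thus the ratios that define $Z$ converge boundedly, as promised.

\twohead{Polymers}

We now show that for a small fixed $\nu$, and any translation-covariant block functions that obey (\ref{small}) and depend on the labels as those above do,
\begin{equation}
Z/2=e^{-\beta L^3F_L},\qquad |F_L|\le C\quad\hbox{for }L\ge L_0(\beta), \label{FL}
\end{equation}
and that $F_L$ converges as $L\to\infty$.

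Fix the labels and the sets $I_\Delta$. The forest formula$^{17}$ expresses the mean of the product over the active blocks as
\begin{equation}
\sum_{\rm forests}\ \int\Big\langle\prod_{{\rm lines}\ \Delta\Delta'}
\Big(\sum_{k,k'}\Gamma_{\Delta k,\Delta'k'}\,\partial_{\Delta k}\partial_{\Delta'k'}\Big)
\prod G_{I_\Delta}\Big\rangle_{\!s}.
\end{equation}
The integral is over one parameter in $[0,1]$ for each line. In the mean, $\Gamma$ is multiplied by $s_{\Delta\Delta'}$, which is the least parameter on the path from $\Delta$ to $\Delta'$ in the forest, or zero if there is no path. This matrix is positive semidefinite with unit diagonal. The formula holds for plane waves in $\xi$ with any complex covariance, and it extends to our functions by the approximation just used. Each term is a product over the trees of the forest.

Along each line draw a shortest chain of blocks, by a translation-invariant rule. Form the union of these chains, of the active blocks, and of the blocks that touch active blocks. A \emph{polymer} is a connected component $X$ of this union, together with its lines, its sets $I_\Delta$, and its labels, the signs being given up to a common reversal. Its activity is the product of the factors of its trees. The reversal does not change the activity, since it can be undone by $\eta\to-\eta$.

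Consider an active block at which $m$ lines end. The sum over their indices gives a factor $|I|^m\le m!\,e^{|I|}$. The signs can change only across the faces of bad blocks, which gives at most $2^8$ choices for each. So after the sums over $I$ and the labels, (\ref{gauss})--(\ref{GI}) leave a factor $\nu C^{m+1}m!^{a+1}$ for the block, and $e^{-\kappa\ell t}$ for a line of length $t$. The $m$ lines lead to distinct blocks, so their total length is at least $cm^{5/4}$. A factor $e^{-t}$ from each end of each line therefore absorbs $C^mm!^{a+1}$. The number $|X|$ of blocks in $X$ is at most 81 times the number of active blocks plus the total length of the lines. For any number $B$, the absolute activities of all polymers that occupy $X$ thus sum to at most
\begin{equation}
e^{-(B+1)|X|}\prod_{\Delta\in X}\big(1+C\nu e^{81(B+1)}\big)
\prod_{{\rm pairs\ in}\ X}\big(1+e^{-(\kappa\ell-B-3)t}\big)\le e^{-B|X|}, \label{activity}
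\end{equation}
provided we choose first $\ell$ large and then $\nu$ small.

For a large numerical $B$, the theorem of Koteck\'y and Preiss$^{18}$ applies to any gas of mutually nontouching polymers that obeys (\ref{activity}). It says that the partition function is the exponential of an absolutely convergent sum over clusters of polymers, in which the clusters of total size at least $m$ that touch a given block contribute at most $e^{-m}$.

It remains to account for the signs. The faces across which the sign changes form a closed surface modulo 2. Since different polymers do not touch, the part of this surface in each polymer is closed by itself. A family of nontouching polymers comes from exactly two labelings if its surface crosses each of the four cycles of the box an even number of times, and otherwise from none. Call a polymer \emph{short} if $|X|<L/\ell$. A short polymer misses a slab perpendicular to each spatial axis, and these slabs contain cycles in all four directions. Short polymers therefore do not affect the parities. We sum over them first, as in ref.~19. Excluding those that touch a long polymer $X$ changes their partition function $Z_{\rm short}$ by a factor of modulus at most $e^{|X|}$. Hence
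\begin{equation}
Z/2=Z_{\rm short}\big[1+O(\beta L^3e^{-L/\ell})\big].
\end{equation}

This proves (\ref{FL}). Each activity converges as $L\to\infty$, so $F_L$ converges by translation invariance and dominated convergence. Both $F_L$ and its limit are analytic in any parameter on which the block functions depend analytically.

\onehead{THE LOOP EXPANSION}

We shall twice use an elementary lemma, of a kind familiar in Gevrey asymptotics.

\medskip\noindent
{\bf Lemma.} \emph{Let $r_m=c\,m^{-s}$ for $m\ge m_0$, with $s>0$. Let $F_m$ be analytic and bounded for $|x|\le r_m$, and let $|F_m-F_{m-1}|\le Ce^{-cm}$ there for $m>m_0$. Let $F$ satisfy $|F-F_m|\le Ce^{-cm}$ wherever it is defined and $|x|\le r_m$. Then the Taylor coefficients of $F_m$ have limits $a_i$, and for $|x|\le r_{m_0}/2$,}
\begin{equation}
\Big|F(x)-\sum_{i<k}a_ix^i\Big|\le C^{k+1}k!^s|x|^k .
\end{equation}

To prove it, put $D_m=F_m-F_{m-1}$, with $F_{m_0-1}=0$. The $i$th Taylor coefficient of $D_m$ is at most $Ce^{-cm}r_m^{-i}$, so the limits exist. Let $m_1$ be the last $m$ with $|x|\le r_m/2$. The quantity $Ce^{-cm}(2|x|/r_m)^k$ bounds the Taylor remainder of order $k$ of $D_m$ if $m\le m_1$. It bounds the Taylor polynomial of degree $k-1$ if $m>m_1$, and it bounds $|F-F_{m_1}|$ if $m=m_1+1$. Since $\sum_me^{-cm}m^{sk}\le C^{k+1}k!^s$, the lemma follows.

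\medskip
Let $F(g)$ be the limit of $F_L$ for the true block functions, which obey (\ref{small}) for small $g>0$. Let $F^\rho(g)$ be the limit when the good functions are $G^\rho$ and the bad ones are zero. For large $\rho$ it is analytic and bounded in the disc $|g|\le\varepsilon/\rho$. Moreover
\begin{equation}
|F^{\rho'}-F^\rho|\le Ce^{-c\rho^2}\quad(\rho\le\rho'\le\varepsilon/|g|),\qquad
|F-F^\rho|\le Ce^{-c\rho^2}\quad(0<g\le\varepsilon/\rho). \label{compare}
\end{equation}
For we may interpolate linearly between the two sets of block functions with a complex parameter $\zeta$. By (\ref{three}), the conditions (\ref{small}) hold for $|\zeta|\le ce^{c\rho^2}$, and then (\ref{FL}) and Schwarz's lemma give (\ref{compare}). The lemma, with $\rho=\sqrt m$ and $s=1/2$, now yields
\begin{equation}
\Big|F(g)-\sum_{i<k}a_ig^i\Big|\le C^{k+1}k!^{1/2}g^k, \label{gevrey}
\end{equation}
uniformly in the regions $R_0$ and $R_\pm$, in $j$, and in $\beta$.

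For real $j$ and $\gamma=w=0$, the $a_i$ are the coefficients of perturbation theory. Indeed (\ref{compare}) holds at finite $L$ with the same constants, so in each Taylor coefficient we may let $\rho\to\infty$ before $L\to\infty$. Without bad blocks all the signs are equal, and $Z/2$ is the mean of $\prod G^\rho$ in an ordinary gaussian measure. As $\rho\to\infty$ its Taylor coefficients tend to gaussian moments. Those of $-\ln(Z/2)$ therefore tend to the sums of connected vacuum graphs about $v_j$. In particular $a_0$ and the odd coefficients vanish.

\onehead{THE BOREL SUM}

\twohead{The Helmholtz Potential}

For large $|z|$ and $L$, the analytic function $Z$ has no zeros in the three regions. Define $f_L(z,w,j)=-\ln(Z/2)/(\beta L^3)$ by continuation from real arguments. Its real part is $\re F_L$, which is bounded and convergent. So $f_L$ converges locally uniformly to an analytic function $f$.

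For real arguments the parameter $w$ merely changes the side of the box:
\begin{equation}
f_L(z,w,j)=e^{3w}f_{e^wL}(z,0,j).
\end{equation}
If $e^w$ is rational, then $L$ and $e^wL$ are both multiples of $\ell$ for infinitely many $L$. Hence
\begin{equation}
f(z,0,j)=e^{-3w}f(z,w,j) \label{scale}
\end{equation}
for such $w$, and by analyticity throughout $R_0$. Since the convergence is uniform in $w$, the limit also exists when the side of the box grows through all real values. At $w=\mp i\theta$ the right side of (\ref{scale}) continues $f(z,0,j)$ to $|\arg z|<\pi/2+\gamma_1$.

In each of the three sectors, at fixed $w$, eq.~(\ref{gevrey}) expands the harmonic function $\re f$ in powers of $|z|^{-1/2}$, with coefficients that depend on $\gamma$. By induction each term is harmonic, being a uniform limit of rescaled remainders. The $i$th term therefore has the form $\re(f_i\,z^{-i/2})$ for $i\ge1$. The term with $i=0$ vanishes, since $F\to0$ as the block functions tend to 1 and 0. The analytic remainder $f-\sum_{0<i<k}f_i\,z^{-i/2}$ thus has a real part bounded as in (\ref{gevrey}). Schwarz's integral formula on discs of radius $c|z|$ bounds its derivative by $C^{k+1}k!^{1/2}|z|^{-k/2-1}$ in a slightly smaller sector. Integrating from infinity, we obtain the bound (\ref{gevrey}) for $f$ itself, up to a constant term.

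The coefficients are analytic in $j$, as uniform limits. After multiplication by $e^{-3w}$ they agree where the sectors overlap, because asymptotic expansions are unique. They were identified above for real $j$ and $z$. So the constant and odd terms vanish and the even ones are the vacuum graphs. Since $(2m)!^{1/2}\le2^mm!$, the function $f(1/\hbar,0,j)$ obeys (\ref{summable}). By (\ref{AL}), $A$ is summable. So are $P_c$ and $V_P$, and $\phi_c$ for a single well, by Cauchy's formula in $j$.

The bounds are uniform in $\beta\ge\beta_0$, so every sequence $\beta\to\infty$ has a subsequence along which these functions converge to summable functions. The Feynman integrals converge to their values at zero temperature, because the propagator is bounded and decays exponentially. By Watson's theorem all the subsequences have the same limit. This settles $\beta=\infty$.

\twohead{The Classical Field of a Double Well}

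For $N=1$ we have $\langle\bar\phi^2\rangle=v_j^2\,Y_L$, where $Y_L$ is the expectation of $\psi_\Delta\psi_{\Delta'}/v^2$, averaged over pairs of blocks, and $\psi_\Delta$ is the mean of $\psi$ in $\Delta$. Absorb the factors $\tau_\Delta\psi_\Delta/v$ and $\tau_{\Delta'}\psi_{\Delta'}/v$ into the block functions. In a good block such a factor is $1+g\tau_\Delta\eta_\Delta/v$. The spare gaussian factor in the proof of (\ref{three}) shows that the new functions obey the same estimates.

There remains the factor $\tau_\Delta\tau_{\Delta'}$. It multiplies each activity by $-1$ for every crossing of the polymer's surface by a fixed path from $\Delta$ to $\Delta'$. A short polymer $X$ can change sign only if it lies within $|X|$ steps of one of the two blocks, since otherwise the path may be moved outside a rectangular box that contains $X$.

The cluster sums for the numerator and the denominator of the expectation therefore differ only in clusters that lie within their own size of $\Delta$ or $\Delta'$. The difference is bounded uniformly, and it converges as $L$ and the spatial separation of the blocks tend to infinity. So $Y_L$ is bounded, convergent, and analytic in the block functions. These are the properties of $F_L$ that led to (\ref{gevrey}). The preceding argument now applies to $Y-1$, with no factor $e^{-3w}$ in (\ref{scale}). In each order the connected part of $\langle\bar\phi^2\rangle$ is $O(L^{-3})$, so the series is the square of the sum of the tadpole graphs. Thus $\phi_c^2$ is summable.

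\twohead{Changes of Variable}

Truncate a summable function after $m$ terms. For $|\hbar|\le c/m$ with $c$ small, eq.~(\ref{summable}) shows that the truncation is within $C|\hbar|$ of the classical term. It is within $Ce^{-m}$ of the previous truncation and, in the sector, of the function itself. By the lemma with $s=1$, any analytic operation that is Lipschitz near the classical terms preserves summability, and it acts on the series formally.

Taking the square root of $\phi_c^2$ is such an operation. So is solving for $j$ in terms of $P_c$ or $\phi_c$ and substituting the result in $V_P$. For when the classical jacobian is invertible, the contraction principle gives a solution that is analytic and Lipschitz in the supremum norm on a ball about $j_0$. This completes the proof of the theorem.

The substitution $j\to j+\hbar j_1+\dots+\hbar^kj_k$ is a third such operation. The theorem therefore allows counterterms in the potential up to any fixed number of loops.

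\onehead{AN EXAMPLE}

Take Cahill's model, $V=(\lambda/4)(\phi^2-\sigma^2)^2$ with $P=\phi^2/2$. For $j<\lambda\sigma^2$ the altered potential is a double well with minima $\pm\phi_0$, where $\phi_0^2=\sigma^2-j/\lambda$. Its mass squared is $m^2=2\lambda\phi_0^2$, and $\mu^2=m^2/2$. Both $\phi_0$ and $P(\phi_0)$ have nonzero derivatives with respect to $j$. The theorem therefore applies, with $n\ge18$, whenever
\begin{equation}
0<\phi_0^2<\frac{\Lambda^2}{2(n+1)\lambda}.
\end{equation}
For a high cutoff this range includes the whole interval $0<\phi_0<\sigma/\sqrt3$, in which the conventional loop expansion is complex, as well as the vacuum $\phi_0=\sigma$.

Let $G(x)$ now denote the periodic propagator $(K+m^2)^{-1}$. The vertices are $\lambda\phi_0\eta^3$ and $\lambda\eta^4/4$, and the first coefficients of $A$ are
\begin{align}
A_0&=\frac{j\sigma^2}2-\frac{j^2}{4\lambda},\qquad
A_1=\frac1{2\beta}\sum_\omega\int\frac{d^3k}{(2\pi)^3}\ln\frac{K+m^2}{K+M^2},\nonumber\\
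A_2&=\Big(\frac34-\frac94\Big)\lambda\,G(0)^2-3\lambda^2\phi_0^2\int G^3\,d^4x .
\end{align}
At fixed $P_c$ the Legendre transform adds to $A_2$ the term $-A_1'^2/(2A_0'')=\lambda G(0)^2$. With $\Phi^2=2P_c$ and $m^2=2\lambda\Phi^2$ we find
\begin{equation}
V_P=\frac\lambda4(\Phi^2-\sigma^2)^2+\hbar A_1
-\hbar^2\Big[\frac\lambda2G(0)^2+3\lambda^2\Phi^2\int G^3\,d^4x\Big]+\cdots .
\end{equation}
Every term of this series is real. Truncated after about $1/(C\hbar)$ terms, it gives the exact potential with an error $O(e^{-c/\hbar})$. Its Borel transform has no singularity on the positive axis, and its Borel sum (\ref{borel}) is the exact potential. No separate contribution from tunneling between the wells has to be added.

The same probe serves for every stable quartic potential of one field. After a shift of the field, $V_j=\lambda\phi^4/4+(j-j_c)\phi^2/2-H\phi$ up to a constant, and we may take $H\ge0$. If $H>0$ the absolute minimum is positive, and it is unique and nondegenerate because $V_j'/\phi$ has a positive derivative for $\phi>0$. So conditions (a)--(c) hold for every $H$ and $j$ except the critical point $H=0$, $j=j_c$.

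The proof does not make $\hbar_0$ uniform as $m\to0$, $\beta\to0$, or $\Lambda\to\infty$. It therefore says nothing about the critical region in which heat restores the symmetry, and condition (c) excludes Goldstone bosons.

\onehead{REFERENCES}

\begin{enumerate}\small
\item J. Goldstone, A. Salam, and S. Weinberg, Phys. Rev. {\bf127}, 965 (1962); G. Jona-Lasinio, Nuovo Cimento {\bf34}, 1790 (1964).
\item S. Coleman and E. Weinberg, Phys. Rev. D {\bf7}, 1888 (1973).
\item L. Dolan and R. Jackiw, Phys. Rev. D {\bf9}, 3320 (1974); S. Weinberg, Phys. Rev. D {\bf9}, 3357 (1974).
\item Y. Fujimoto, L. O'Raifeartaigh, and G. Parravicini, Nucl. Phys. B {\bf212}, 268 (1983); E. Weinberg and A. Wu, Phys. Rev. D {\bf36}, 2474 (1987).
\item K. Cahill, ``A More Effective Potential,'' arXiv preprint (October 1992); a longer version is hep-ph/9301294.
\item J. Cornwall, R. Jackiw, and E. Tomboulis, Phys. Rev. D {\bf10}, 2428 (1974); H. Verschelde and M. Coppens, Phys. Lett. B {\bf287}, 133 (1992).
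\item E. Br\'ezin, J.-C. Le Guillou, and J. Zinn-Justin, Phys. Rev. D {\bf15}, 1558 (1977); E. Br\'ezin, G. Parisi, and J. Zinn-Justin, Phys. Rev. D {\bf16}, 408 (1977).
\item J.-P. Eckmann, J. Magnen, and R. S\'en\'eor, Commun. Math. Phys. {\bf39}, 251 (1975); J. Magnen and R. S\'en\'eor, \emph{ibid.} {\bf56}, 237 (1977); J. Feldman, J. Magnen, V. Rivasseau, and R. S\'en\'eor, \emph{ibid.} {\bf109}, 437 (1987).
\item J. Glimm, A. Jaffe, and T. Spencer, Ann. Phys. {\bf101}, 610 and 631 (1976).
\item G. Slade, Commun. Math. Phys. {\bf102}, 425 (1985).
\item M. Serone, G. Spada, and G. Villadoro, arXiv:1805.05882, Sec.~2, and arXiv:1901.05023.
\item G. H. Derrick, J. Math. Phys. {\bf5}, 1252 (1964).
\item M. Aizenman and H. Duminil-Copin, Ann. Math. {\bf194}, 163 (2021).
\item S. Graffi, V. Grecchi, and B. Simon, Phys. Lett. B {\bf32}, 631 (1970); J. Aguilar and J.-M. Combes, Commun. Math. Phys. {\bf22}, 269 (1971).
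\item G. H. Hardy, \emph{Divergent Series} (Oxford, 1949), Ch.~8; A. D. Sokal, J. Math. Phys. {\bf21}, 261 (1980).
\item J.-M. Combes and L. Thomas, Commun. Math. Phys. {\bf34}, 251 (1973).
\item D. Brydges and T. Kennedy, J. Stat. Phys. {\bf48}, 19 (1987); A. Abdesselam and V. Rivasseau, hep-th/9409094.
\item R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf103}, 491 (1986).
\item C. Borgs and R. Koteck\'y, J. Stat. Phys. {\bf61}, 79 (1990).
\end{enumerate}

\end{document}
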